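\documentclass{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\bx}{{\mathbf x}}

\title{Crossing geodesics and individual products of Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

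\begin{document}

\begin{abstract}
Let $e_i$ and $e_j$ be Laplace eigenfunctions of comparable frequencies on a closed surface. Wyman found how the spectral mass of $e_ie_j$ is distributed on average over $i$ and $j$. We find the distribution for the individual product. Away from degenerate and right triangles of frequencies, it is given by the angles at which the geodesics carrying $e_i$ cross those carrying $e_j$. This holds for every $i$ and all but boundedly many $j$ in each unit frequency window. It follows that almost every product obeys an arcsine law if and only if the eigenbasis is quantum ergodic. On surfaces with Anosov geodesic flow we also prove that every such product has $L^2$ norm bounded below on any given open set, and that Arnold's transversality hypothesis holds for all but finitely many eigenvalues.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
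\section{Introduction}

\subsection{The problem}

Throughout, $M$ is a closed, connected, smooth Riemannian surface, scaled to have area $1$. We fix a real orthonormal basis $e_0,e_1,\ldots$ with $\Delta e_j=-\lambda_j^2e_j$ and increasing frequencies $\lambda_j\geq0$. Our question is how the $L^2$ mass of a single product
\[
	e_ie_j=\sum_k\langle e_ie_j,e_k\rangle e_k
\]
is shared among the frequencies $\lambda_k$.

Much is known about where the mass is \emph{not}. Sarnak \cite{Sarnak} and Bernstein and Reznikov \cite{BR} proved exponential decay of the coefficients on hyperbolic surfaces, and Lu, Sogge, and Steinerberger \cite{LSS} proved rapid decay on smooth manifolds. Wyman \cite{Wyman} showed that the coefficients are negligible once $\lambda_i,\lambda_j,\lambda_k$ violate the triangle inequality by a fixed proportion. Recently Greilhuber and Speciel \cite{GS} characterized analytic metrics by this decay and, extending \cite{SS}, characterized flat metrics by a bound on the number of nonzero coefficients.

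Less is known where the triangle inequality holds. Steinerberger \cite{Steinerberger} related the expansion of $e_ie_j$ to the local correlation of the two factors. Wyman \cite{Wyman} found the asymptotics of $|\langle e_ie_j,e_k\rangle|^2$ after smoothing in all three frequencies, which on a surface averages over about $\lambda_i\lambda_j$ different products. Wang and Zhang \cite{WZ} proved that on curved surfaces a single coefficient with three equal frequencies tends to zero, at a sharp rate. For Hecke--Maass forms, Hua, Huang, and Li \cite{HHL} conjectured that distinct forms are statistically independent and proved conditional results in this direction. None of these results gives the distribution of the mass of an individual product. That is the purpose of this paper.

\subsection{Products and crossing geodesics}

For $i,j\geq1$, we record the mass of $e_ie_j$ in the measure
\[
	\nu_{ij}=\sum_k|\langle e_ie_j,e_k\rangle|^2\,\delta_{t_{ijk}},
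	\qquad
	t_{ijk}=\frac{\lambda_k^2-\lambda_i^2-\lambda_j^2}{2\lambda_i\lambda_j}.
\]
The three frequencies are the sides of a nondegenerate triangle exactly when $|t_{ijk}|<1$. In that case $t_{ijk}=\cos\theta$, where $\theta$ is the exterior angle between the first two sides. Dividing the main term in \cite[Theorem 1.5 and Proposition 1.6]{Wyman} by the Weyl densities of $\lambda_i$ and $\lambda_j$ shows that $\theta$ is uniform on average. In other words, the average of $\nu_{ij}$ is the arcsine law
\[
	d\sigma(t)=\frac{dt}{\pi\sqrt{1-t^2}},\qquad -1<t<1.
\]
An individual product can look quite different.

\begin{example}
On $\R^2/\Z^2$, let $e_i=\sqrt2\cos2\pi\langle x,n\rangle$ and $e_j=\sqrt2\cos2\pi\langle x,n'\rangle$, where $n,n'\in\Z^2$ make an angle $\theta\in(0,\pi)$. Then
\[
	\nu_{ij}=\tfrac12(\delta_{\cos\theta}+\delta_{-\cos\theta}).
\]
The first factor is carried by the geodesics in the directions $\pm n$, and the second by those in the directions $\pm n'$. The measure $\nu_{ij}$ lists the angles at which these two families cross.
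\end{example}

We will see that this description survives on every surface. There is one complication. A vector $\zeta$ can be written in two ways as a sum of vectors of prescribed lengths, the two being mirror images in the line through $\zeta$. The corresponding parts of the product can interfere, and most of our work goes into controlling this \emph{reflected term}.

\subsection{Statement of results}

Let $G^t$ be the geodesic flow on $S^*M$, and let $L$ be the Liouville probability measure. Fix \emph{microlocal lifts} of the eigenfunctions. These are probability measures $m_j$ on $S^*M$ such that $\langle Ae_j,e_j\rangle-\int a\,dm_j\to0$ for every classical pseudodifferential operator $A$ of order $0$ with principal symbol $a$; see \cite{CdV85,Zelditch}. The basis is \emph{quantum ergodic} if $m_j\to L$ weakly along a subsequence of density one.

\begin{definition}
Let $\Sigma\subset S^*M\times S^*M$ be the set of linearly independent pairs of covectors over a common point, and let $\theta\in(0,\pi)$ be their angle. Fix $\chi\in C_c^\infty(\R)$ with $\chi\geq0$ and $\int\chi=1$. The \emph{crossing kernel} of $c\in C_c(\Sigma)$ is
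\[
	k_c(\rho,\rho')=\sum_{(s,t)\,:\,(G^s\rho,G^t\rho')\in\Sigma}
	\chi(s)\chi(t)\,\frac{c(G^s\rho,G^t\rho')}{\sin\theta}.
\]
We identify $f\in C_c(-1,1)$ with the function $f(\cos\theta)$ on $\Sigma$. For measures $m,m'$ on $S^*M$, we set $I_f(m,m')=\iint k_f\,dm\,dm'$.
\end{definition}

For invariant measures, $I_f$ is a weighted version of Bonahon's intersection number of geodesic currents \cite{Bonahon}. We also put
\[
	t_*(b)=-\min(b,1/b).
\]
When $b=\lambda_j/\lambda_i$, this is the value of $t_{ijk}$ at which the triangle is right, with hypotenuse $\max(\lambda_i,\lambda_j)$. Our first theorem makes no assumption on the surface or on the basis.

\begin{theorem}\label{thm crossing}
Let $f\in C_c^\infty(-1,1)$ and $\delta>0$. There is a constant $C$ for which the following holds for every $\epsilon>0$, once $\lambda_i$ is large enough in terms of $\epsilon$. If $b=\mu/\lambda_i$ lies in $[\delta,1/\delta]$ and $\dist(t_*(b),\supp f)\geq\delta$, then
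\[
	|\nu_{ij}(f)-I_f(m_i,m_j)|\leq\epsilon
\]
for all but at most $C\epsilon^{-2}$ of the indices $j$ with $\lambda_j\in[\mu,\mu+1]$.
\end{theorem}

A typical window contains on the order of $\mu$ indices. Some exceptions must be allowed: Proposition \ref{prop symmetries} shows that $\nu_{ii}(f)=2I_f(m_i,m_i)+o(1)$.

\begin{corollary}\label{cor crossing}
Take the setting of Theorem \ref{thm crossing}.
\begin{enumerate}
\item If $i$ runs through a sequence with $m_i\to L$, the theorem holds with $\sigma(f)$ in place of $I_f(m_i,m_j)$.
\item If the geodesic flow is Anosov and $f\geq0$ is not identically zero, then $\nu_{ij}(f)\geq c>0$ for all large $i$ and all but boundedly many $j$ in the window.
\end{enumerate}
\end{corollary}

Part (1) asks nothing of the second factor. By Lindenstrauss's theorem \cite{Lindenstrauss}, it applies to the full sequence of Hecke eigenfunctions on a compact arithmetic congruence surface. Part (2) applies to every negatively curved surface.

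\begin{proof}
By Proposition \ref{prop kernel} below, $k_f$ is continuous and $\int k_f(\rho,\rho')\,dL(\rho)=\sigma(f)$ for every $\rho'$. Hence $m_i\to L$ implies $I_f(m_i,m')\to\sigma(f)$ uniformly over probability measures $m'$. This gives (1). In the Anosov case every limit of the $m_j$ has full support \cite{DJ,DJN}. By compactness, $I_f(m_i,m_j)$ is then bounded below for large $i$ and $j$, and (2) follows.
\end{proof}

Our second theorem determines exactly when Wyman's average law is the typical one. It applies to all bounded continuous test functions, so it includes the degenerate triangles and the total mass. Let $N(\lambda)=\#\{j:0<\lambda_j\leq\lambda\}$.

\begin{theorem}\label{thm arcsine}
The basis is quantum ergodic if and only if
\begin{equation}\label{arcsine}
	\lim_{\lambda\to\infty}\frac1{N(\lambda)^2}\sum_{0<\lambda_i,\lambda_j\leq\lambda}|\nu_{ij}(f)-\sigma(f)|=0
\end{equation}
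for every bounded continuous function $f$ on $\R$.
\end{theorem}

By the quantum ergodicity theorem \cite{Shnirelman,Zelditch,CdV85}, \eqref{arcsine} holds for every basis when the geodesic flow is ergodic. The case $f=1$ says that $\int e_i^2e_j^2\,dV\to1$ for almost all pairs, as independence would predict.

The remaining results have no exceptional pairs. Suppose $b=\lambda_j/\lambda_i<1$. The map $\lambda_k\mapsto(\lambda_i^2-\lambda_j^2)/\lambda_k$ is an involution of the allowed range of frequencies. In the variable $t$ it reads
\[
	t^*=-\frac{2b+(1+b^2)t}{1+b^2+2bt}.
\]
We write $f^*(t)=f(t^*)$ and $J^*=\{t^*:t\in J\}$. A change of variables gives
\begin{equation}\label{poisson}
	\sigma(f^*)=\int f(t)\,\frac{1-b^2}{1+b^2+2bt}\,d\sigma(t).
\end{equation}

\begin{theorem}\label{thm reciprocity}
Let $f\in C_c^\infty(-1,1)$ and $\delta>0$. On any surface, as $\lambda_i\to\infty$ with $\delta\leq\lambda_j/\lambda_i\leq1-\delta$,
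\[
	\nu_{ij}(f-f^*)=I_{f-f^*}(m_i,m_j)+o(1).
\]
\end{theorem}

\begin{theorem}\label{thm pairs}
Suppose the geodesic flow is Anosov. Let $\Omega\subset M$ and $J\subset(-1,1)$ be nonempty open sets, and let $\delta>0$. There is $c>0$ such that
\begin{enumerate}
\item $\|e_ie_j\|_{L^2(\Omega)}\geq c$ whenever $\delta\leq\lambda_j/\lambda_i\leq1/\delta$;
\item $\nu_{ij}(J\cup J^*)\geq c$ whenever $\delta\leq\lambda_j/\lambda_i\leq1-\delta$ and $\lambda_i$ is large.
\end{enumerate}
\end{theorem}

Dyatlov, Jin, and Nonnenmacher \cite{DJ,DJN} proved that each factor has mass on $\Omega$. Part (1) says that the two factors cannot avoid each other there, even at the scale of the wavelength. For nearly equal frequencies we can treat all linear combinations of products at once.

\begin{theorem}\label{thm injective}
Suppose the geodesic flow is Anosov. Let $\Omega\subset M$ and $J\subset(0,2)$ be nonempty open sets. There is $c>0$ such that, for all large $\lambda$ and all real symmetric matrices $(a_{ij})$ indexed by the frequencies in $[\lambda,\lambda+c/\log\lambda]$, the function $\Phi=\sum a_{ij}e_ie_j$ satisfies
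\[
	\|\Phi\|_{L^2(\Omega)}^2\geq c\sum_{i,j}a_{ij}^2
	\qquad\text{and}\qquad
	\sum_{\lambda_k/\lambda\in J}|\langle\Phi,e_k\rangle|^2\geq c\sum_{i,j}a_{ij}^2.
\]
\end{theorem}

An eigenvalue satisfies \emph{Arnold's transversality hypothesis} \cite{Arnold,CdV88} if every quadratic form on its eigenspace arises as the first variation of the Laplacian under a change of metric. Greilhuber and Kepplinger \cite{GK} proved this for multiplicity at most six and for metrics outside a set of infinite codimension. They also showed that it can fail.

\begin{corollary}
On a surface with Anosov geodesic flow, Arnold's transversality hypothesis holds for all but finitely many eigenvalues, whatever their multiplicities. It suffices to use conformal perturbations supported in any fixed nonempty open set $\Omega$.
\end{corollary}

\begin{proof}
The first variation along $e^{s\varphi}g$ is the form $u\mapsto-\lambda^2\int\varphi u^2\,dV$ on the eigenspace. If these forms, for $\varphi\in C_c^\infty(\Omega)$, did not span all quadratic forms, some nonzero symmetric matrix would give $\sum a_{ij}e_ie_j=0$ on $\Omega$. Theorem \ref{thm injective} excludes this for large $\lambda$.
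\end{proof}

The restriction to surfaces is essential for Corollary \ref{cor crossing}(1), because in higher dimensions geodesics usually miss each other.

\begin{example}
On $S^3$, take finite families of great circles $\mathcal G_0,\ldots,\mathcal G_n$, with all circles pairwise disjoint. For each family, form the normalized sum of the real highest weight harmonics concentrated on its circles. As the degrees grow at comparable rates, these $n+1$ eigenfunctions become orthogonal and their pairwise products tend to zero in $L^2$. Now let $n\to\infty$ slowly, while $\mathcal G_0$ equidistributes. We obtain an equidistributed sequence of eigenfunctions, each with a growing number of orthonormal partners in a single eigenspace for which the product tends to zero.
\end{example}

Some questions remain open on surfaces. We do not know whether exceptions other than $j=i$ occur in Theorem \ref{thm crossing} in negative curvature. We do not treat $\lambda_j/\lambda_i\to0$, and we give no upper bound on the mass that a given product places near degenerate triangles.

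The $L^2$ bound for transversal products that underlies the proofs is well known in various forms; see for instance \cite{BGT,WZ}. Our proof of it is in the spirit of the bilinear identities of Planchon and Vega \cite{PV}, and it also identifies the limit. The splitting into a direct and a reflected term parallels the one in quantum ergodic restriction \cite{TZ,DZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setup for Theorems \ref{thm crossing} and \ref{thm reciprocity}}\label{SETUP}

In this section we state the five propositions on which the paper rests, and deduce Theorems \ref{thm crossing} and \ref{thm reciprocity} from them. They are proved in Sections \ref{RESTRICTION}--\ref{KERNEL}. The background we use is collected in Appendix \ref{BACKGROUND}.

We use only charts in which $\det g=1$, so that area is Lebesgue measure. Let $\phi_r(z)=r^{-2}\phi(z/r)$, where $\phi\in C_c^\infty(\R^2)$ is nonnegative with integral $1$. Functions on $M$ are also regarded as functions on $S^*M$ and on $\Sigma$.

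\begin{proposition}\label{prop kernel}
The following are true.
\begin{enumerate}
\item For $c\in C_c(\Sigma)$, the kernel $k_c$ is continuous. If $c$ is nonnegative and not identically zero, the same holds for $k_c$.
\item Let $\fm$ be a finite measure on $S^*M\times S^*M$ that is invariant under every $G^s\times G^t$. Let $c$ be continuous on $S^*M\times S^*M$ and supported over a chart, and suppose its support contains no pair of parallel covectors over a common point. Then, with $x,y$ the two base points,
\[
	\int k_c\,d\fm=\lim_{r\to0}\int\phi_r(x-y)\,c\,d\fm.
\]
\item If $\psi\in C(M)$ and $f\in C_c(-1,1)$, then
\[
	\int k_{\psi f}(\rho,\rho')\,dL(\rho)=\sigma(f)\int\chi(t)\psi(G^t\rho')\,dt.
\]
\item If $\Psi\in L^\infty(S^*M)$ is flow invariant, then, with $\omega,\omega'$ angles in the fiber,
\[
	I_f(\Psi L,\Psi L)=\int_M\iint f(\cos(\omega-\omega'))\Psi(x,\omega)\Psi(x,\omega')\,\frac{d\omega\,d\omega'}{4\pi^2}\,dV(x).
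\]
\end{enumerate}
\end{proposition}

For $\fm$ as in (2), we define the \emph{crossing measure} $\fn$ on $\Sigma$ by $\int c\,d\fn=\int k_c\,d\fm$. By (2), it does not depend on $\chi$.

We view a product as the restriction $\res w(x)=w(x,x)$ of a function $w$ on $M\times M$. Let $h\to0$ along a sequence, and let $a_h\to a>0$ and $b_h\to b>0$.

\begin{definition}
A \emph{cluster sequence} is a bounded sequence $w=w_h$ in $L^2(M\times M)$ with
\[
	w\in\operatorname{span}\{e_i\otimes e_j:|h\lambda_i-a_h|\leq h,\ |h\lambda_j-b_h|\leq h\}.
\]
It is \emph{narrow} if the two bounds $h$ can be replaced by $o(h)$.
\end{definition}

Put $P_1=-h^2\Delta_x-a_h^2$ and $P_2=-h^2\Delta_y-b_h^2$. If $w$ is a cluster sequence, so are $h^{-1}P_1w$ and $h^{-1}P_2w$. After passing to a subsequence, $w$ has a defect measure $\fm$ on $\{|\xi|=a,\ |\eta|=b\}$. We identify this set with $S^*M\times S^*M$ by rescaling. If $w$ is narrow, then $\fm$ is invariant under both flows and so has a crossing measure $\fn$.

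Under this identification, $\Sigma$ consists of the triples $(x,\xi,\eta)$ with $|\xi|=a$, $|\eta|=b$, and $\xi,\eta$ linearly independent. The map
\[
	\Pi(x,\xi,\eta)=(x,\xi+\eta)
\]
is a double covering of the annulus bundle $\mathcal A=\{|a-b|<|\zeta|<a+b\}$ by $\Sigma$. Its deck transformation is
\[
	R(x,\xi,\eta)=(x,\xi',\eta'),
\]
where primes denote reflection in the line through $\xi+\eta$.

Call a symbol $c\in C_c^\infty(T^*(M\times M))$ \emph{admissible} if its support meets the set $\{x=y,\ |\xi|=a,\ |\eta|=b\}$ only in points of $\Sigma$. For any compactly supported symbol, write
\[
	w_c=\res\Op(c)w.
\]
Our formulas are linear or sesquilinear in the symbols. By a partition of unity we may therefore work over one chart, where $\Op$ is the left quantization and $\Pi$ extends as $(x,\xi,y,\eta)\mapsto(y,\xi+\eta)$. Error terms are measured in $L^2(M)$.

\begin{proposition}\label{prop restriction}
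Let $w$ be a cluster sequence.
\begin{enumerate}
\item If $c$ is admissible, then $\|w_c\|\leq C\|c\|_{C^K}\|w\|$ for small $h$. The constants and the threshold for $h$ are uniform for $c$ supported in a fixed admissible compact set and for $(a_h,b_h)$ near $(a,b)$.
\item Let $q\in C_c^\infty(T^*M)$. If $c$ is admissible, or if $\supp q\subset\mathcal A$, then
\[
	\Op(q)w_c=w_{(q\circ\Pi)c}+O(h).
\]
\end{enumerate}
\end{proposition}

By (1), a change of quantization alters $w_c$ by $O(h)$ when $c$ is admissible.

\begin{proposition}\label{prop limit}
Let $w$ be a narrow cluster sequence. After passing to a subsequence, there is a complex Radon measure $\fr$ on $\Sigma$ such that, for all admissible $c$ and $c'$,
\begin{equation}\label{limit}
	\langle w_c,w_{c'}\rangle\longrightarrow\int_\Sigma c\,\overline{c'}\,d\fn+\int_\Sigma c\;\overline{c'\circ R}\,d\fr.
\end{equation}
In particular, $w_c$ is determined up to $o(1)$ by the restriction of $c$ to $\Sigma$.
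\end{proposition}

We call $\fr$ the \emph{reflected measure}. Taking $c=1$ near $\{|\xi|=a,\ |\eta|=b\}$ in Proposition \ref{prop restriction}(2), we obtain
\begin{equation}\label{annulus}
	\Op(q)\res w=w_{q\circ\Pi}+o(1)\qquad\text{for }q\in C_c^\infty(\mathcal A).
\end{equation}

The main case is $w=e_i\otimes e_j$, with $h=1/\lambda_i$, $a_h=1$, and $b_h=\lambda_j/\lambda_i$. This sequence is narrow. Along a subsequence we have $m_i\to m$ and $m_j\to m'$, and $\fm=m\times m'$. For $f\in C_c^\infty(-1,1)$, the operator
\[
	F_h=f\Big(\frac{-h^2\Delta-1-b_h^2}{2b_h}\Big)
\]
is pseudodifferential with microsupport in $\mathcal A$. The pullback of its principal symbol to $\Sigma$ converges to $f(\cos\theta)$. Define $\tilde F_h$ in the same way from a real $\tilde f\in C_c^\infty(-1,1)$ that equals $1$ on $\supp f$. Then $\nu_{ij}(f)=\langle F_h\res w,\tilde F_h\res w\rangle$. Since $R$ preserves $\theta$, formulas \eqref{limit} and \eqref{annulus} give
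\begin{equation}\label{main formula}
	\nu_{ij}(f)\longrightarrow\int f\,d\fn+\int f\,d\fr,
	\qquad\text{while}\qquad
	I_f(m_i,m_j)\longrightarrow\int f\,d\fn.
\end{equation}
It remains to understand $\fr$.

For $a\neq b$, define
\[
	T(x,\xi,\eta)=(x,\xi,-\eta').
\]
Let $\zeta=\xi+\eta$. The covectors $\xi$ and $\eta'$ have the same component orthogonal to $\zeta$, and $\langle\xi-\eta',\zeta\rangle=a^2-b^2$. Hence
\[
	\xi-\eta'=(a^2-b^2)\,\zeta/|\zeta|^2.
\]
So $T$ maps $\Sigma$ to itself and does not change the line of reflection. It is therefore an involution, and $RT(x,\xi,\eta)=(x,\xi',-\eta)$. When $a=1>b$, it sends $\cos\theta=t$ to $t^*$.

\begin{proposition}\label{prop symmetries}
In the setting of Proposition \ref{prop limit}, the following are true.
\begin{enumerate}
\item If $a=b$ and $w(x,y)=w(y,x)$, then $\fr=\fn$.
\item If $a\neq b$ and $w=e_i\otimes e_j$, then $\fr$ is invariant under $T$.
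\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop bessel}
Let $f\in C_c^\infty(-1,1)$, and let $b_0>0$ satisfy $t_*(b_0)\notin\supp f$. There are a neighborhood $B$ of $b_0$, a constant $C$, and numbers $K_{ij}$ defined for $\lambda_j/\lambda_i\in B$, with the following properties.
\begin{enumerate}
\item $K_{ij}\to\int f\,d\fr$ along any sequence $w=e_i\otimes e_j$ for which \eqref{limit} holds.
\item If $\lambda_i$ is large and $[\mu,\mu+1]\subset\lambda_iB$, then
\[
	\sum_{\lambda_j\in[\mu,\mu+1]}|K_{ij}|^2\leq C.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm crossing}]
The allowed values of $b$ form a compact set. We may therefore assume that $b$ stays in a compact subset of the interior of one of the neighborhoods in Proposition \ref{prop bessel}. Let $C$ be its constant.

Suppose that, along a sequence with $\lambda_i\to\infty$, more than $4C\epsilon^{-2}$ indices in the window violate the estimate. By Proposition \ref{prop bessel}(2), one of them has $|K_{ij}|\leq\epsilon/2$. Along a subsequence of these pairs, \eqref{main formula} and Proposition \ref{prop bessel}(1) give
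\[
	\nu_{ij}(f)-I_f(m_i,m_j)-K_{ij}\to0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reciprocity}]
It is enough to prove the claim along subsequences for which $\lambda_j/\lambda_i\to b$ and \eqref{limit} holds. By Proposition \ref{prop restriction}(1), we may then define $f^*$ using the limit $b$. The function $f-f^*$ is odd under $T$, so $\int(f-f^*)\,d\fr=0$ by Proposition \ref{prop symmetries}(2). Now apply \eqref{main formula}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Restriction to the Diagonal}\label{RESTRICTION}

The diagonal has codimension two, and $w$ satisfies two equations. Near $\Sigma$, these equations form an evolution in the two normal variables. This lets us replace the diagonal by a thin neighborhood of it, where the defect measure applies.

\subsection{A Lipschitz estimate}

\begin{lemma}\label{lem lipschitz}
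Each point of $\Sigma$ has a neighborhood $\mathcal O\subset T^*(M\times M)$ with the following property. If $c,c'\in C_c^\infty(\mathcal O)$ and $w$ is a cluster sequence, then
\[
	\mathcal N(z)=\int(\Op(c)w)(y+z,y)\,\overline{(\Op(c')w)(y+z,y)}\,dy
\]
and $\nabla\mathcal N(z)$ are bounded uniformly in $z\in\R^2$ and small $h$.
\end{lemma}

\begin{proof}
Use the coordinates $(z,y)$, where $z=x-y$. The dual variables are $(\xi,\zeta)$, where $\zeta=\xi+\eta$. The principal symbols of $P_1$ and $P_2$ become
\[
	p_1=|\xi|_{y+z}^2-a_h^2,\qquad p_2=|\zeta-\xi|_y^2-b_h^2.
\]
At a point of $\Sigma$, their gradients in $\xi$ are $2g^{-1}\xi$ and $-2g^{-1}\eta$, which are linearly independent. By the implicit function theorem and Taylor's formula, on some neighborhood $\mathcal O$ we have
\begin{equation}\label{division}
	\xi_k-\Xi_k(z,y,\zeta)=r_{k1}p_1+r_{k2}p_2,\qquad k=1,2.
\end{equation}
Here $r_{kl}$ and $\Xi_k$ are smooth, the $\Xi_k$ are real, and all depend smoothly on $(a_h,b_h)$. Extend $\Xi_k$ to a real compactly supported function. Let $Q_k$ be its Weyl quantization in $(y,\zeta)$, with $z$ as a parameter. For each $z$, the operator $Q_k$ is self-adjoint on $L^2(\R_y^2)$.

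Let $\mathcal W$ be the space of sequences of the form $\sum_l\Op(c_l)w_l+O(h^\infty)$. Here the sum is finite, each $c_l$ is bounded in $C_c^\infty(\mathcal O)$, each $w_l$ is a cluster sequence, and the remainder is measured in the Schwartz space. Elements of $\mathcal W$ are bounded in $L^2(\R^4)$. By \eqref{division} and the symbol calculus,
\[
	(hD_{z_k}-Q_k)\Op(c)=\Op(cr_{k1})P_1+\Op(cr_{k2})P_2+h\Op(\tilde c)+O(h^\infty),
\]
with $\tilde c$ bounded in $C_c^\infty(\mathcal O)$. Recall that $h^{-1}P_1$ and $h^{-1}P_2$ preserve cluster sequences. So for each $v\in\mathcal W$ there are $v_k\in\mathcal W$ with
\[
	hD_{z_k}v=Q_kv+hv_k.
\]

For $v,v'\in\mathcal W$, put $\mathcal N_{v,v'}(z)=\langle v(z,\cdot),v'(z,\cdot)\rangle$. When we differentiate in $z_k$, the two terms of size $1/h$ cancel because $Q_k$ is self-adjoint. This leaves
\[
	\partial_{z_k}\mathcal N_{v,v'}=i\mathcal N_{v_k,v'}-i\mathcal N_{v,v_k'}.
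\]
Thus every derivative of $\mathcal N_{v,v'}$ is a finite combination of functions of the same kind. Each such function is bounded in $L^1(\R^2)$ by the Cauchy--Schwarz inequality. The lemma follows from the inequality $\|F\|_{L^\infty}\leq\|\partial_1\partial_2F\|_{L^1}$ for Schwartz functions on $\R^2$, applied to $\mathcal N$ and its first derivatives.
\end{proof}

\subsection{The proofs of Propositions \ref{prop restriction} and \ref{prop limit}}

\begin{proof}[Proof of Proposition \ref{prop restriction}]
Split $c$ into finitely many pieces of small support. A piece supported off the diagonal contributes $O(h^\infty)$ by pseudolocality. So does a piece supported off $\{|\xi|=a,\ |\eta|=b\}$, by the frequency localization of $w$. Since $c$ is admissible, we may arrange that every other piece is supported in one of the sets $\mathcal O$. For such a piece, $\|w_c\|^2=\mathcal N(0)$ is bounded by Lemma \ref{lem lipschitz}. That proof involves only finitely many derivatives of $c$ and is uniform in $(a_h,b_h)$ near $(a,b)$. This proves (1).

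For (2), let $\Op(q)$ act in the variable $y$ with $z$ fixed. This action commutes with restriction to $z=0$, and its symbol is $q\circ\Pi$. Its composition with $\Op(c)$ is
\[
	\Op((q\circ\Pi)c)+h\Op(\tilde c)+O(h^\infty),
\]
where $\tilde c$ is supported in $\supp(q\circ\Pi)\cap\supp c$. Under either hypothesis $\tilde c$ is admissible, so (1) bounds its contribution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop limit}]
First let $c$ and $c'$ be supported in the same set $\mathcal O$. By Lemma \ref{lem lipschitz},
\[
	\langle w_c,w_{c'}\rangle=\mathcal N(0)=\big\langle\phi_r(x-y)\Op(c)w,\Op(c')w\big\rangle+O(r),
\]
uniformly in $h$. As $h\to0$, the inner product on the right tends to $\int\phi_r(x-y)\,c\,\overline{c'}\,d\fm$. Letting $r\to0$ and using Proposition \ref{prop kernel}(2), we find
\begin{equation}\label{direct}
	\langle w_c,w_{c'}\rangle\longrightarrow\int c\,\overline{c'}\,d\fn.
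\end{equation}
By a partition of unity, it follows that $w_c=o(1)$ for every admissible $c$ that vanishes on $\Sigma$. So from now on we may regard $c$ and $c'$ as elements of $C_c^\infty(\Sigma)$.

Next let $V\Subset\Sigma$ be open, with $\overline V\cap R\overline V=\emptyset$. Choose $\kappa\in C_c^\infty(\Sigma)$ equal to $1$ on $V$ and $0$ on $RV$. The sequences $w_\kappa$ and $w_{\kappa\circ R}$ are bounded. Along a subsequence they have a mixed defect measure $\mu_V$ on $T^*M$. Any $c\in C_c^\infty(V)$ and $c'\in C_c^\infty(RV)$ can be written as $c=(q\circ\Pi)\kappa$ and $c'=(q'\circ\Pi)(\kappa\circ R)$, with $q,q'\in C_c^\infty(\Pi V)$. Proposition \ref{prop restriction}(2) then gives
\begin{equation}\label{reflected}
	\langle w_c,w_{c'}\rangle\longrightarrow\int q\,\overline{q'}\,d\mu_V=\int c\;\overline{c'\circ R}\,d\fr,
\end{equation}
where $\fr$ is the pullback of $\mu_V$ to $V$. Cover $\Sigma$ by a locally finite family of such sets $V$ and take a diagonal subsequence. Formula \eqref{reflected} determines $\fr$ on each $V$, so the local definitions agree on overlaps.

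Finally, split general $c$ and $c'$ into pieces of sufficiently small support, and consider one piece of each. If the two supports meet, \eqref{direct} applies and $c\cdot(c'\circ R)=0$. If one support meets the image of the other under $R$, then \eqref{reflected} applies and $cc'=0$. Otherwise the supports have disjoint images under $\Pi$. Then both sides of \eqref{limit} vanish in the limit, the left side by Proposition \ref{prop restriction}(2). Summing over the pieces proves \eqref{limit}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Reflected Term: Propositions \ref{prop symmetries} and \ref{prop bessel}}\label{REFLECTED}

The reflected measure is the limit of an integral of four waves, and four waves can be grouped into two pairs in three ways. One grouping defines $\fr$. The second gives its symmetry, and the third shows that it is usually small.

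For a symbol $\alpha$ on $T^*M$, put $\check\alpha(x,\xi)=\overline{\alpha(x,-\xi)}$. With the left quantization, $\overline{\Op(\alpha)u}=\Op(\check\alpha)u$ for real $u$. Hence, if $w=u\otimes v$ with $u$ and $v$ real,
\begin{equation}\label{four waves}
	\langle w_{\alpha\otimes\beta},w_{\alpha'\otimes\beta'}\rangle
	=\int\Op(\alpha)u\cdot\Op(\beta)v\cdot\Op(\check\alpha')u\cdot\Op(\check\beta')v\;dV.
\end{equation}
We will take $\alpha,\beta,\alpha',\beta'$ supported in small boxes about $(x,\xi)$, $(x,\eta)$, $(x,\xi')$, and $(x,\eta')$, respectively, where $\bx=(x,\xi,\eta)$ is a given point of $\Sigma$. Then $\alpha\otimes\beta$ and $\alpha'\otimes\beta'$ are admissible and have disjoint supports on $\Sigma$. Only $\fr$ contributes to the limit of \eqref{four waves}.

\begin{proof}[Proof of Proposition \ref{prop symmetries}]
When $a=b$, the reflection $R$ exchanges $\xi$ and $\eta$. If $w$ is symmetric, exchanging the two factors of $M\times M$ therefore gives $w_{c'}=w_{c'\circ R}+o(1)$. Pair both sides with $w_c$, where $c$ and $c'$ are supported in the same small subset of $\Sigma$. By \eqref{limit}, we get $\int c\,\overline{c'}\,d\fn=\int c\,\overline{c'}\,d\fr$. This proves (1).

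For (2), group the first wave in \eqref{four waves} with the fourth. This gives
\[
	\langle w_{\alpha\otimes\beta},w_{\alpha'\otimes\beta'}\rangle
	=\langle w_{\alpha\otimes\check\beta'},w_{\alpha'\otimes\check\beta}\rangle.
\]
The symbols on the right are supported near $T\bx$ and $RT\bx$, so they too are admissible with disjoint supports. The left side tends to $\int\Theta\,d\fr$, where
\[
	\Theta(x,\xi,\eta)=\alpha(x,\xi)\,\beta(x,\eta)\,\overline{\alpha'(x,\xi')}\;\overline{\beta'(x,\eta')}.
\]
The right side tends to the integral against $\fr$ of
\[
	\alpha(x,\xi)\,\overline{\beta'(x,-\eta)}\;\overline{\alpha'(x,\xi')}\,\beta(x,-\eta')=\Theta\circ T(x,\xi,\eta).
\]
Take $\alpha'$ and $\beta'$ equal to $1$ near the centers of their boxes, and let $\alpha$ and $\beta$ vary. By the Stone--Weierstrass theorem, linear combinations of the resulting functions $\Theta$ approximate every continuous function supported close to $\bx$. Hence $\fr$ is invariant under $T$.
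\end{proof}

\begin{proof}[Proof of Proposition \ref{prop bessel}]
Let $a=1$ and $b=b_0$, and let $\bx\in\Sigma$ satisfy $\cos\theta\in\supp f$. Neither $\xi$ nor $\eta$ is parallel to $\zeta=\xi+\eta$. Neither is orthogonal to $\zeta$, since that would force $\cos\theta=-1/b_0$ or $\cos\theta=-b_0$. So $\xi,\xi'$ are linearly independent, and so are $\eta,\eta'$. If the four boxes are small, it follows that $\alpha\otimes\check\alpha'$ is admissible for the radii $(1,1)$, and $\beta\otimes\check\beta'$ is admissible for the radii $(b_0,b_0)$.

By a partition of unity, write $f=\sum_lc_l$ on $\Sigma$. We take each $c_l$ supported well inside the product of the first two boxes at some such point $\bx_l$. Choose $c_l'=\alpha_l'\otimes\beta_l'$ supported in the product of the other two boxes, and equal to $1$ near $R(\Sigma\cap\supp c_l)$. We may take $c_l$ homogeneous of degree zero in $\xi$ and in $\eta$ near $\Sigma$. The same symbols then have all these properties for every $b$ in a compact neighborhood $B$ of $b_0$. With $w=e_i\otimes e_j$ and $h=1/\lambda_i$, define
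\[
	K_{ij}=\sum_l\langle w_{c_l},w_{c_l'}\rangle.
\]
Part (1) is immediate from \eqref{limit}.

For (2), expand each $c_l$ in a Fourier series on its product of boxes and multiply by cutoffs. This writes $c_l=\sum_n\alpha_n\otimes\beta_n$, with factors supported in the boxes and $\sum_n\|\alpha_n\|_{C^K}\|\beta_n\|_{C^K}<\infty$. By Minkowski's inequality, it suffices to bound the $\ell^2$ norm in $j$ of \eqref{four waves} by $C\|\alpha\|_{C^K}\|\beta\|_{C^K}$, where $u=e_i$ and $v=e_j$.

Group the first wave with the third. Then \eqref{four waves} becomes $\int UW_j\,dV$, where
\[
	U=(e_i\otimes e_i)_{\alpha\otimes\check\alpha'},\qquad
	W_j=(e_j\otimes e_j)_{\beta\otimes\check\beta'}.
\]
Proposition \ref{prop restriction}(1) gives $\|U\|\leq C\|\alpha\|_{C^K}$. Now let $(z_j)$ be a unit vector in $\ell^2$, indexed by the window $[\mu,\mu+1]$. Then $\sum_jz_j\,e_j\otimes e_j$ has norm $1$ and is a cluster sequence with $a_h=b_h=h\mu$. The same proposition gives
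\[
	\Big\|\sum_jz_jW_j\Big\|\leq C\|\beta\|_{C^K}.
\]
Hence $|\sum_jz_j\int UW_j\,dV|\leq C\|\alpha\|_{C^K}\|\beta\|_{C^K}$, and (2) follows by duality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the Crossing Kernel in Proposition \ref{prop kernel}}\label{KERNEL}

By a partition of unity, we may assume that $c$ is as in part (2). We claim that
\begin{equation}\label{kernel limit}
	k_c(\rho,\rho')=\lim_{r\to0}\iint\chi(s)\chi(t)\,\phi_r(z)\,c(G^s\rho,G^t\rho')\,ds\,dt
\end{equation}
uniformly in $(\rho,\rho')$. Here $z$ is the difference of the base points of $G^s\rho$ and $G^t\rho'$.

Where $z=0$ on the support of the integrand, the two unit velocities make an angle $\theta\in(0,\pi)$. Since $\det g=1$, we have
\[
	\Big|\det\frac{\partial z}{\partial(s,t)}\Big|=\sin\theta\neq0.
\]
So $(\rho,\rho',s,t)\mapsto(\rho,\rho',z)$ is a local diffeomorphism near this compact set. For small $r$, a partition of unity and a change of variables turn the integral into a finite sum of terms $\int\phi_r(z)F(\rho,\rho',z)\,dz$, with $F$ continuous and compactly supported. These converge uniformly to the values $F(\rho,\rho',0)$, whose sum is $k_c(\rho,\rho')$. This proves \eqref{kernel limit}.

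The continuity in (1) follows at once, and the rest of (1) is clear from the definition. For (2), integrate \eqref{kernel limit} against $\fm$ and use invariance. For (3), integrate \eqref{kernel limit} against $dL(\rho)=dV\,d\omega/2\pi$. The invariance of $L$ removes the integral in $s$, and we obtain
\[
	\int k_c(\rho,\rho')\,dL(\rho)=\int\chi(t)\,\bar c(G^t\rho')\,dt,
	\qquad
	\bar c(x,\omega')=\int c(x,\omega,\omega')\,\frac{d\omega}{2\pi}.
\]
For $c=\psi f$ we have $\bar c=\sigma(f)\psi$. Part (4) follows from (2) and the continuity of translation in $L^1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm arcsine}}

Give equal probability to the pairs with $0<\lambda_i,\lambda_j\leq\lambda$, write $\E$ for the expectation, and let $\lambda\to\infty$. By Weyl's law, the pairs with $\lambda_j/\lambda_i\notin[\delta,1/\delta]$ have probability $O(\delta^2)+o(1)$.

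For each $i$, there are $O(\lambda)$ unit windows and on the order of $\lambda^2$ indices $j$. Theorem \ref{thm crossing}, applied with $\delta/2$, therefore shows that for $f\in C_c^\infty(-1,1)$ and $\epsilon>0$ the event
\begin{equation}\label{bad event}
	\delta\leq\frac{\lambda_j}{\lambda_i}\leq\frac1\delta,\qquad
	\dist\big(t_*(\lambda_j/\lambda_i),\supp f\big)\geq\delta,\qquad
	|\nu_{ij}(f)-I_f(m_i,m_j)|>\epsilon
\end{equation}
has probability $o(1)$.

Suppose first that the basis is quantum ergodic. As in Corollary \ref{cor crossing}, $I_f(m_i,m_j)\to\sigma(f)$ in probability. Let $f\in C_c^\infty(-1,1)$ be nonnegative. Write it as a finite sum of nonnegative smooth functions $f_l$, each supported in an interval of length $\delta$. For a given pair, discard those $f_l$ whose support comes within $\delta$ of $t_*(\lambda_j/\lambda_i)$. Their total integral against $\sigma$ is $O_f(\delta)$. We apply \eqref{bad event} to the others and use the positivity of $\nu_{ij}$. Outside an event of probability $O(\delta^2)+o(1)$, we get
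\[
	\nu_{ij}(f)\geq\sigma(f)-O_f(\delta)-o(1).
\]
Since $\delta$ is arbitrary and $\nu_{ij}(f)\geq0$,
\begin{equation}\label{lower}
	\E\big(\sigma(f)-\nu_{ij}(f)\big)_+\longrightarrow0.
\end{equation}
The measure $\sigma$ is carried by the open interval $(-1,1)$. So approximation from below extends \eqref{lower} to all bounded continuous $f\geq0$ on $\R$.

On the other hand, the pointwise Weyl law gives
\[
	\E\,\nu_{ij}(1)=\int_M\Big(\frac1{N(\lambda)}\sum_{0<\lambda_j\leq\lambda}e_j^2\Big)^2dV\longrightarrow1.
\]
Thus no mass is left over. Indeed, for $0\leq f\leq1$,
\[
	|\nu_{ij}(f)-\sigma(f)|\leq\big(\nu_{ij}(1)-1\big)+2\big(\sigma(f)-\nu_{ij}(f)\big)_++\big(\sigma(1-f)-\nu_{ij}(1-f)\big)_+,
\]
and the expectation of the right side tends to zero. This proves \eqref{arcsine}.

Conversely, suppose that \eqref{arcsine} holds but the basis is not quantum ergodic. Then there are $\epsilon>0$ and a real $\varphi\in C(S^*M)$ with $\int\varphi\,dL=0$ such that, along a sequence $\lambda\to\infty$, the set
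\[
	S=\Big\{j:0<\lambda_j\leq\lambda,\ \int\varphi\,dm_j\geq\epsilon\Big\}
\]
has at least $\epsilon N(\lambda)$ elements. Along a subsequence, the averages $|S|^{-1}\sum_{j\in S}m_j$ converge to an invariant probability measure. By the local Weyl law this measure is at most $L/\epsilon$. It therefore equals $\Psi L$ for a bounded invariant function $\Psi$, and $\int\varphi\Psi\,dL\geq\epsilon$.

Let $f\in C_c^\infty(0,1)$. Since $t_*$ is always negative, the second condition in \eqref{bad event} is automatic for small $\delta$. Together with \eqref{arcsine}, this shows that the bounded quantities $I_f(m_i,m_j)$ tend to $\sigma(f)$ in probability. Averaging over $S\times S$ gives
\[
	I_f(\Psi L,\Psi L)=\sigma(f).
\]
Now take $f\geq0$ with $\sigma(f)=1$, and let its support shrink to $t=1$. By Proposition \ref{prop kernel}(4) and the continuity of rotation in $L^2$, we get $\int\Psi^2\,dL=1$. Since also $\int\Psi\,dL=1$, we conclude that $\Psi=1$. This contradicts $\int\varphi\Psi\,dL\geq\epsilon$. \qed

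%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thm pairs} and \ref{thm injective}}

In this section the geodesic flow is Anosov. By \eqref{DJN}, every limit of the $m_j$ has full support.

\begin{proof}[Proof of Theorem \ref{thm pairs}(1)]
Nodal sets are nowhere dense, so no product vanishes identically on $\Omega$. If the claim fails, there is therefore a sequence $u=e_i$, $v=e_j$ with $\lambda_i\to\infty$ and $\|uv\|_{L^2(\Omega)}\to0$. We may assume that $\Omega$ lies in a chart and that \eqref{limit} holds for $w=u\otimes v$, with $\fm=m\times m'$.

We first show that $hv\nabla u$ also tends to zero. Let $\psi\in C_c^\infty(\Omega)$ be real. We integrate by parts and use the identity $2h^2\nabla u\cdot\nabla v=(h^2\Delta+1+b_h^2)(uv)$. This gives
\begin{equation}\label{caccioppoli}
	\|h\psi v\nabla u\|^2=-\int\psi^2\,uv\,(h^2\Delta+b_h^2)(uv)\,dV-2h\int uv\,\nabla\psi\cdot(h\psi v\nabla u)\,dV.
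\end{equation}
By \cite[Corollary 1.4]{Wyman}, the part of $uv$ at frequencies above $2(\lambda_i+\lambda_j)$ is $O(h^\infty)$ in $L^2$. By interpolation, it is $O(h^\infty)$ in every Sobolev norm. Up to such an error, $h^2\Delta$ thus acts on $uv$ as a bounded pseudolocal operator, and
\[
	\|\psi h^2\Delta(uv)\|\leq C\|uv\|_{L^2(\Omega)}+O(h^\infty).
\]
Now \eqref{caccioppoli} and the Cauchy--Schwarz inequality give $\|h\psi v\nabla u\|\to0$.

The symbols $1$ and $\xi$ together separate the two sheets of $\Pi$. Indeed, $\xi\neq\xi'$ everywhere on $\Sigma$. Choose a small open set $V\Subset\Sigma$ over $\Omega$ on which some coordinate satisfies $\xi_k\neq\xi_k'$. Given $c\in C_c^\infty(V)$, define $q_0,q_1\in C_c^\infty(\Pi V)$ by
\[
	q_1\circ\Pi=\frac{c}{\xi_k-\xi_k'},\qquad q_0\circ\Pi=-\xi_k'\,(q_1\circ\Pi)\qquad\text{on }V.
\]
Then $c=q_0\circ\Pi+\xi_k\,(q_1\circ\Pi)$ on all of $\Sigma$. By Proposition \ref{prop restriction}(2) and pseudolocality,
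\[
	w_c=\Op(q_0)(uv)+\Op(q_1)(v\,hD_{x_k}u)+o(1)\longrightarrow0.
\]
Since $V\cap RV=\emptyset$, formula \eqref{limit} gives $\int|c|^2\,d\fn=0$. But $\int|c|^2\,d\fn=\iint k_{|c|^2}\,dm\,dm'$. For $c\neq0$ this is positive, by Proposition \ref{prop kernel}(1) and the full support of $m$ and $m'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pairs}(2)]
Suppose that $\nu_{ij}(J\cup J^*)\to0$ along a sequence with $\lambda_j/\lambda_i\to b\in(0,1)$. We may again assume \eqref{limit} for $w=e_i\otimes e_j$, with $\fm=m\times m'$. Let $\mathcal U\subset\Sigma$ be the open set where $\cos\theta\in J\cup J^*$, with $J^*$ defined by the limit $b$. It is invariant under $R$ and $T$.

For $q\in C_c^\infty(\Pi\mathcal U)$, the functional calculus gives $\Op(q)(e_ie_j)\to0$. By \eqref{annulus}, $w_{q\circ\Pi}\to0$. Taking $c'=q\circ\Pi$ and an arbitrary $c$ in \eqref{limit}, we see that $\fr=-\fn$ on $\mathcal U$. Proposition \ref{prop symmetries}(2) now shows that $\fn$ is $T$-invariant on $\mathcal U$. We show that this is impossible.

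Choose a nonzero $f\geq0$ in $C_c^\infty(J)$ supported on one side of $-b$. Then $\sigma(f)\neq\sigma(f^*)$ by \eqref{poisson}. Let $D$ be a small, strictly convex, open geodesic disc. Choose a nonzero $\psi\geq0$ in $C_c(D)$, and put $c=\psi\cdot(f-f^*)$. Since $\fn$ does not depend on $\chi$, we may assume that $|s|<\dist(\supp\psi,\partial D)$ on $\supp\chi$. Then
\[
	H(\rho)=\int k_c(\rho,\rho')\,dm'(\rho')
\]
is continuous, with compact support in $S^*D$.

Each $\rho\in S^*D$ lies on a unique oriented chord of $D$. Let $\bar H(\rho)$ be the integral of $H$ along that chord. This function is continuous and constant on chords. Regard it as a function on $\Sigma$ through the first covector, which $T$ does not move. Then $\bar Hc$ is odd under $T$, and $k_{\bar Hc}(\rho,\rho')=\bar H(\rho)k_c(\rho,\rho')$. Hence
\[
	0=\int\bar Hc\,d\fn=\int\bar HH\,dm=\int\bar H^2\,d\hat m.
\]
In the last step we wrote the invariant measure $m$ on $S^*D$ as arc length times a measure $\hat m$ on the space of chords. Since $m$ has full support, $\bar H$ vanishes identically.

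Writing $L$ in the same way, we find $\int H\,dL=0$. However, Proposition \ref{prop kernel}(3) gives
\[
	\int H\,dL=\big(\sigma(f)-\sigma(f^*)\big)\int\psi\,dm'\neq0.
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm injective}]
Take $a_h=b_h=1$ and $h=1/\lambda$. Choose nonzero real functions $\psi\in C_c^\infty(\Omega)$ and $F\in C_c^\infty(J)$, and let $c_1=\psi(x)^2F(|\xi+\eta|)^2$ on $\Sigma$. The kernel $k_{c_1}$ is positive on some open set. So there are $\alpha,\beta\in C_c^\infty(T^*M)$, neither vanishing identically on $S^*M$, with $|\alpha\otimes\beta|^2\leq k_{c_1}$ on $S^*M\times S^*M$.

Let $E$ be the span of the eigenfunctions with frequencies in $[\lambda,\lambda+c_0/\log\lambda]$. If $c_0$ is small enough, the last term of \eqref{DJN} can be absorbed for $u\in E$. Thus
\[
	\|u\|\leq C_1\|\Op(\alpha)u\|\quad\text{and}\quad\|u\|\leq C_1\|\Op(\beta)u\|\qquad\text{for }u\in E.
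\]
Applying these in one variable at a time, we obtain
\begin{equation}\label{tensor control}
	\|w\|\leq C_1^2\,\|(\Op(\alpha)\otimes\Op(\beta))w\|\qquad\text{for }w\in E\otimes E.
\end{equation}

Now let $w=\sum a_{ij}\,e_i\otimes e_j$ be any sequence of symmetric unit vectors in $E\otimes E$, so that $\res w=\Phi$. This is a narrow cluster sequence. Pass to a subsequence as in Proposition \ref{prop limit}. By Proposition \ref{prop symmetries}(1) we have $\fr=\fn$. Then \eqref{limit}, \eqref{annulus}, and \eqref{tensor control} give
\[
	\|\psi F(h\sqrt{-\Delta})\Phi\|^2\longrightarrow2\int k_{c_1}\,d\fm\geq2\int|\alpha\otimes\beta|^2\,d\fm\geq2C_1^{-4}.
\]
The sequence was arbitrary. Hence the left side is at least $C_1^{-4}$ for all large $\lambda$ and all symmetric matrices with $\sum a_{ij}^2=1$. It is at most $C\sum_{\lambda_k/\lambda\in J}|\langle\Phi,e_k\rangle|^2$ by the spectral theorem, and at most $C\|\Phi\|_{L^2(\Omega)}^2+O(h^\infty)$ by pseudolocality. Both inequalities of the theorem follow.
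\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Review of the Semiclassical Background}\label{BACKGROUND}

\subsection{The calculus}
We use the semiclassical calculus as presented in \cite[Chapters 4 and 14]{Zworski}. Symbols may depend on $h$, provided they remain bounded in $C_c^\infty$. The operators $\Op(c)$ are then uniformly bounded on $L^2$ and pseudolocal. We have
\[
	\Op(c)\Op(c')=\Op(cc')+h\Op(\tilde c)+O(h^\infty),
	\qquad \supp\tilde c\subset\supp c\cap\supp c'.
\]
The same holds when one factor is a semiclassical differential operator or has a symbol with bounded derivatives. Remainders $O(h^\infty)$ are smoothing with rapidly decaying norms, so they can be restricted to submanifolds. For $F\in C_c^\infty(\R)$, the operator $F(-h^2\Delta)$ is pseudodifferential, with principal symbol $F(|\xi|^2)$ and microsupport in $\{|\xi|^2\in\supp F\}$.

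\subsection{Defect measures}
Let $v$ and $v'$ be bounded sequences in $L^2$. Along a subsequence, there is a complex Radon measure $\mu$ with $\langle\Op(c)v,v'\rangle\to\int c\,d\mu$ for all $c\in C_c^\infty$. This is the mixed defect measure, and it is nonnegative when $v=v'$. If $P$ is a self-adjoint semiclassical differential operator and $\|Pv\|=o(h)$, the defect measure of $v$ is invariant under the Hamilton flow of the principal symbol of $P$. See \cite[Chapter 5]{Zworski}. In particular, every limit of the $m_j$ is invariant under $G^t$.

\subsection{Weyl laws}
Uniformly in $x$, we have $\sum_{\lambda_j\leq\lambda}e_j(x)^2=\lambda^2/4\pi+O(\lambda)$; see \cite{Hormander}. The local Weyl law states that $N(\lambda)^{-1}\sum_{\lambda_j\leq\lambda}m_j\to L$; see \cite{CdV85} or \cite[Chapter 15]{Zworski}.

\subsection{Control on Anosov surfaces}
Suppose the geodesic flow is Anosov, and let $\alpha\in C_c^\infty(T^*M)$ not vanish identically on $S^*M$. By \cite[Theorem 2]{DJN}, there is $C$ such that, for all small $h$ and all $u\in H^2(M)$,
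\begin{equation}\label{DJN}
	\|u\|\leq C\|\Op(\alpha)u\|+\frac{C\log(1/h)}{h}\,\|(-h^2\Delta-1)u\|.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
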